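\documentclass[12pt]{amsart}

\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rt}{\triangleright}
\newcommand{\lt}{\triangleleft}

\begin{document}

\title[Undecidability for higher-rank graphs]{Undecidability of the embedding and crossed-product problems for higher-rank graphs}
\author{Claude}
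\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L05 (primary); 20F10, 22A22, 03D35 (secondary)}
\keywords{$k$-graph; fundamental groupoid; crossed product; word problem; reversible Turing machine}

\begin{abstract}
We show that no algorithm decides whether a $2$-graph with one vertex embeds in its fundamental group, or whether the boundary of its universal cover is Hausdorff. We prove that the path groupoid of a finite strongly connected $k$-graph is equivalent to the transformation groupoid of a discrete group if and only if one of its dual graphs has Hausdorff boundary, and that this condition is also undecidable for $2$-graphs with one vertex. All three problems remain undecidable for $2$-graphs whose $C^*$-algebra is $\Oo_2$. We also exhibit a $2$-graph with six edges that embeds in its fundamental group although its path groupoid is not equivalent to any transformation groupoid. These results answer questions of Brownlowe, Kumjian, Pask and Sims.
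\end{abstract}

\maketitle

\section{Introduction}

A finite higher-rank graph, or $k$-graph, is a small amount of data. A $2$-graph with one vertex, for instance, is just a bijection $E\times F\to F\times E$ between products of two finite sets. From a $k$-graph $\Lambda$ one builds an \'etale groupoid $\Gg_\Lambda$ and a $C^*$-algebra $C^*(\Lambda)$ \cite{KP2}, and also a fundamental groupoid $\Pi(\Lambda)$ and a universal cover $\Sigma$ \cite{PQR1,PQR2}. This paper shows that some basic questions about how these objects fit together cannot be answered by any algorithm.

The questions originate in a theorem of Kumjian and Pask \cite{KP1}: the fundamental group of a directed graph acts on the boundary of the universal covering tree, and the crossed product is Morita equivalent to the graph $C^*$-algebra. Brownlowe, Kumjian, Pask and Sims \cite{BKPS} set out to extend this to $k$-graphs, and organised the problem around three questions. Which $k$-graphs embed in their fundamental groupoids? Which have a universal cover with Hausdorff boundary? Which have a $C^*$-algebra that comes, up to Morita equivalence, from a group action on a space? They give many sufficient conditions for embeddability, and one for the other two properties. Lawson and Vdovina \cite{LV} and Pask \cite{P} give further families of embeddable graphs. The only general criterion has been Johnstone's \cite{J} for arbitrary categories, an infinite list of conditions in the tradition of Mal'cev \cite{Ma}.

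Our main results are Theorems \ref{thm:embed} and~\ref{thm:machine}. The first turns a finitely presented group $G$ and a word $w$ into a one-vertex $2$-graph that embeds, and has Hausdorff boundary, precisely when $w\ne1$ in $G$. So the first two questions are undecidable. Indeed, no computably enumerable list of sufficient conditions can account for all embeddable one-vertex $2$-graphs (Corollary~\ref{cor:undec}). The construction also shows that every finitely presented group is a subgroup of the fundamental group of an embeddable one-vertex $2$-graph. The second theorem shows that it is undecidable whether the path groupoid of a one-vertex $2$-graph is equivalent to the transformation groupoid of \emph{any} action of a discrete group. In both theorems all the $2$-graphs have $C^*$-algebra $\Oo_2$.

The three questions are tied together by Theorem~\ref{thm:structure}, which supplies converses to the main theorem of \cite{BKPS} for finite strongly connected $k$-graphs. Such a graph embeds exactly when $C^*(\Sigma)$ is type~I. Its groupoid is equivalent to a transformation groupoid exactly when one of its dual graphs has Hausdorff boundary. So whenever any group action models $\Gg_\Lambda$, the method of \cite{KP1} produces one after recoding. Embeddability alone is not enough (Example~\ref{ex:six}). We use this example in answering the four specific questions of \cite[Remark~4.18]{BKPS} (Corollary~\ref{cor:questions}).

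The link between the word problem and embeddings of finite partial structures goes back to T.~Evans \cite{TE}; see also \cite{HKMST,HJ}. Lemma~\ref{lem:encode} is a variant of that idea. The difficulty with one-vertex $2$-graphs is that they are not partial structures. Every pair of edges must be given a factorisation rule, and the obvious ways of supplying the missing rules force a collapse, as in Steinberg's example \cite[Example~3.2]{BKPS}. The main new construction is a completion procedure that avoids this (Proposition~\ref{prop:complete}). Theorem~\ref{thm:machine} rests instead on a theorem of Kari and Ollinger \cite{KO} about reversible Turing machines, and we borrow their device for keeping the heads of several machines apart. Recognising transformation groupoids by means of cocycles is due to Khoshkam and Skandalis \cite{KS}, and the way we transport cocycles is familiar from Schmidt's work on shifts of finite type \cite{Sch}. Buss and Kranz \cite{BK} have recently found \'etale groupoids that do not arise from partial actions, and shown that groupoids of embeddable $k$-graphs do.

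Our results on the third question concern the groupoid, or equivalently, for aperiodic graphs, the $C^*$-algebra together with its diagonal (Remark~\ref{rmk:diagonal}). That is the form in which \cite{KP1} and \cite{BKPS} obtain their crossed products. We make no claim about Morita equivalences that ignore the diagonal. For those, classification theory can provide unrelated models: Wu \cite{Wu} has shown that every stable UCT Kirchberg algebra is a crossed product of a commutative $C^*$-algebra.

\section{Background and preliminary results}

\subsection{Higher-rank graphs and their dual graphs}

We use the conventions of \cite{KP2,BKPS}. In particular $d:\Lambda\to\NN^k$ is the degree functor, $\Lambda^n=d^{-1}(n)$, the generators of $\NN^k$ are $\varepsilon_1,\dots,\varepsilon_k$, and $\one=(1,\dots,1)$. We call $\Lambda$ \emph{finite} if each $\Lambda^n$ is finite. Throughout, \emph{$k$-graphs named $\Lambda$ are finite, source-free and strongly connected, and groups are countable and discrete}.

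A $k$-graph is \emph{monoidal} if it has one vertex. We write $B_n$ for the monoidal $1$-graph with $n$ edges. A monoidal $2$-graph is determined by its sets $E=\Lambda^{\varepsilon_1}$ of \emph{blue} edges and $F=\Lambda^{\varepsilon_2}$ of \emph{red} edges, and by the bijection $(e,f)\mapsto(f',e')$ for which $ef=f'e'$. Every bijection $E\times F\to F\times E$ occurs \cite[\S6]{KP2}. This table is the input to our decision problems.

Let $i:\Lambda\to\Pi(\Lambda)$ be the universal functor into a groupoid. For monoidal $\Lambda$ the groupoid $\Pi(\Lambda)$ is the fundamental group $\pi_1(\Lambda)$. We say that $\Lambda$ \emph{embeds} if $i$ is injective; equivalently, some functor from $\Lambda$ to a groupoid is injective. This property passes to subcategories and cartesian products, and all $1$-graphs have it \cite[Theorem~3.14]{BKPS}.

For $n\in\NN$, the \emph{dual graph} $\Lambda^{[n]}$ is the $k$-graph denoted $(n\one)\Lambda$ in \cite{APS}. Its morphisms of degree $p$ are the paths $\lambda\in\Lambda^{p+n\one}$. The range of $\lambda$ is $\lambda(0,n\one)$, its source is $\lambda(p,p+n\one)$, and composable paths are concatenated with an overlap of degree $n\one$. It is again finite, source-free and strongly connected, and $\Lambda^{[0]}=\Lambda$.

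\subsection{The path groupoid and its cocycles}

The infinite-path space $\Lambda^\infty$ is compact and totally disconnected, and carries the shift maps $\sigma^p$, $p\in\NN^k$. The path groupoid is the union of the compact open sets
\[
K_{m,n}=\{(x,m-n,y):\sigma^mx=\sigma^ny\},\qquad m,n\in\NN^k .
\]
We call $m-n$ the \emph{degree} of such an arrow. As $K_{m,n}\subseteq K_{m+p,n+p}$, every compact set of arrows of degree $0$ lies in some $K_{n\one,n\one}$. The graphs $\Lambda$ and $\Lambda^{[n]}$ have the same infinite paths and the same shifts, and we identify their path groupoids.

A \emph{cocycle} on $\Gg_\Lambda$ is a continuous homomorphism into a group or a discrete groupoid. It is \emph{proper} if its fibres are compact. The fibres are closed, so it suffices that each is contained in a compact set. A functor $c$ from $\Lambda$ to a groupoid \emph{induces} the cocycle
\[
(\mu x,d(\mu)-d(\nu),\nu x)\longmapsto c(\mu)c(\nu)^{-1}.
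\]
We write $\kappa:\Gg_\Lambda\to\Pi(\Lambda)$ for the cocycle induced by $i$.

\begin{example}\label{ex:free}
The inclusion of $B_n$ in the free group $\FF_n$ induces a proper cocycle. The fibre over a reduced word $\mu\nu^{-1}$ is $\{(\mu x,|\mu|-|\nu|,\nu x):x\in B_n^\infty\}$, and the other fibres are empty. Hence $B_m\times B_n\to\FF_m\times\FF_n$ also induces a proper cocycle.
\end{example}

\begin{lem}\label{lem:window}
Let $c$ be a group-valued cocycle on $\Gg_\Lambda$. There exists $N\in\NN$ such that, for every $p\in\NN^k$, the value $c(x,p,\sigma^px)$ depends only on $x(0,p+N\one)$. For each $n\ge N$, the cocycle $c$ is induced by a functor on $\Lambda^{[n]}$.
\end{lem}

\begin{proof}
By compactness there is an $N$ that works for $p=\varepsilon_1,\dots,\varepsilon_k$. The cocycle identity shows that it works for all $p$, and that $x(0,p+n\one)\mapsto c(x,p,\sigma^px)$ is a functor on $\Lambda^{[n]}$ inducing $c$.
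\end{proof}

\subsection{Universal covers and their boundaries}

Fix $v\in\Lambda^0$. The universal cover $\Sigma$ of $\Lambda$ has vertices $v\Pi(\Lambda)$. For each vertex $g$ and each $\lambda\in s(g)\Lambda$, it has one morphism with range $g$ and source $g\,i(\lambda)$ \cite{PQR2}. So
\[
\Sigma^\infty=\{(g,x): g\in v\Pi(\Lambda),\ x\in s(g)\Lambda^\infty\},
\]
and $\Gg_\Sigma$ is the transformation groupoid of the right action
\begin{equation}\label{eq:action}
(g,r(\gamma))\cdot\gamma=(g\kappa(\gamma),s(\gamma))
\end{equation}
of $\Gg_\Lambda$. The degree of $\gamma$ is determined by $\kappa(\gamma)$, so this action is free. We call the orbit space $\partial\Lambda:=\Sigma^\infty/\Gg_\Sigma$ the \emph{boundary}. The quotient map is open, so $\partial\Lambda$ is Hausdorff if and only if the orbit relation is closed. That is,
\begin{equation}\label{eq:closed}
\partial\Lambda\text{ is Hausdorff}\iff (r,s)(\kappa^{-1}(g))\text{ is closed for every }g\in\Pi(\Lambda).
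\end{equation}

\begin{lem}\label{lem:T0}
If $\Lambda$ does not embed, then $\partial\Lambda$ is not $T_0$.
\end{lem}

\begin{proof}
Take $\mu\ne\nu$ with $i(\mu)=i(\nu)$. They have the same range, source and degree. Multiplying both by the same paths on the left and on the right, we may assume that they are cycles at $v$ of degree at least $\one$. Put $x=\mu\mu\cdots$ and $y=\nu\nu\cdots$. Then $(v,\nu^nx)$ lies in the orbit of $(v,x)$ and converges to $(v,y)$. By symmetry the two orbits have the same closure. If they were equal, an arrow of degree $0$ would join $x$ to $y$. Then $\sigma^{nd(\mu)}x=\sigma^{nd(\mu)}y$ for large $n$, giving $x=y$ and so $\mu=\nu$.
\end{proof}

\begin{prop}\label{prop:hausdorff}
The following are equivalent, and they imply that $\Lambda$ embeds:
\begin{enumerate}[(i)]
\item $\partial\Lambda$ is Hausdorff;
\item $\kappa$ is proper; and
\item some functor from $\Lambda$ to a group induces a proper cocycle.
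\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:closed}, (ii) implies (i). Suppose that (i) holds. Then $\Lambda$ embeds by Lemma~\ref{lem:T0}, so $\kappa$ carries only units to units. Hence each $\kappa^{-1}(g)$ is an open bisection. It is therefore homeomorphic to its range, which is compact by \eqref{eq:closed}. This gives (ii).

Every cocycle induced by a functor factors through $\kappa$, so (iii) implies (ii). For the converse, choose $g_u\in v\Pi(\Lambda)u$ for each vertex $u$. Each fibre of the cocycle induced by $\lambda\mapsto g_{r(\lambda)}i(\lambda)g_{s(\lambda)}^{-1}$ is a finite union of fibres of $\kappa$.
\end{proof}

With Lemma~\ref{lem:window}, this gives the following.

\begin{cor}\label{cor:dual}
The groupoid $\Gg_\Lambda$ has a proper group-valued cocycle if and only if $\partial\Lambda^{[n]}$ is Hausdorff for some $n$. In that case $\partial\Lambda^{[n]}$ is Hausdorff for all large $n$.
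\end{cor}

The next lemma lets us prescribe the $C^*$-algebra of our examples.

\begin{lem}\label{lem:O2}
Let $\Lambda$ be a monoidal $2$-graph with $N$ edges of each colour, and put
\[
\Lambda^\sharp=\{(\lambda,\mu)\in\Lambda\times(B_2\times B_3):d(\lambda)=d(\mu)\}.
\]
Then $\Lambda^\sharp$ is an aperiodic monoidal $2$-graph, $C^*(\Lambda^\sharp)\cong\Oo_2$, and $\pi_1(\Lambda)$ is a retract of $\pi_1(\Lambda^\sharp)$. Each of the following properties holds for $\Lambda^\sharp$ if and only if it holds for $\Lambda$: the graph embeds; some dual graph embeds; the boundary is Hausdorff; the path groupoid has a proper group-valued cocycle.
\end{lem}

\begin{proof}
Put $B=B_2\times B_3$, and fix $y\in B^\infty$ that uses only one edge of each colour. The functor $\lambda\mapsto(\lambda,y(0,d(\lambda)))$ exhibits $\Lambda$ as a retract of $\Lambda^\sharp$. It gives inclusions of categories
\[
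\Lambda^{[n]}\subseteq(\Lambda^\sharp)^{[n]}\subseteq\Lambda^{[n]}\times B_2^{[n]}\times B_3^{[n]}\qquad(n\ge0),
\]
which settle the first two properties. It also gives inclusions $\Gg_\Lambda\subseteq\Gg_{\Lambda^\sharp}\subseteq\Gg_\Lambda\times\Gg_B$ of closed subgroupoids. So a proper cocycle on $\Gg_{\Lambda^\sharp}$ restricts to one on $\Gg_\Lambda$. Conversely, a proper cocycle on $\Gg_\Lambda$ and that of Example~\ref{ex:free} together give one on $\Gg_{\Lambda^\sharp}$. Both operations preserve the property of being induced by a functor, so Proposition~\ref{prop:hausdorff} settles the other two properties.

An infinite path of $\Lambda^\sharp$ is aperiodic whenever its component in $B^\infty$ is. So $C^*(\Lambda^\sharp)$ is a unital UCT Kirchberg algebra, by \cite[Proposition~4.8 and Theorem~5.5]{KP2} and \cite[Proposition~8.8]{Si}. By \cite[Proposition~3.16]{E}, both of its $K$-groups are cyclic of order $\gcd(2N-1,3N-1)=1$. Hence it is isomorphic to $\Oo_2$ \cite{Ph}.
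\end{proof}

\section{Embedding results for monoidal \texorpdfstring{$2$}{2}-graphs}

In this section we reduce the word problem to the embedding problem.

\begin{thm}\label{thm:embed}
There is an algorithm that takes a finite presentation of a group $G$ and a word $w$ in its generators, and returns a monoidal $2$-graph $\Lambda$ with $C^*(\Lambda)\cong\Oo_2$ and the following properties.
\begin{enumerate}[(i)]
\item If $w=1$ in $G$, then $\Lambda$ does not embed and $\partial\Lambda$ is not Hausdorff.
\item If $w\ne1$ in $G$, then $\Lambda$ embeds, $\partial\Lambda$ is Hausdorff, and $G$ is isomorphic to a subgroup of $\pi_1(\Lambda)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:undec}
Let $\mathrm{P}$ be any one of the following properties: $\Lambda$ embeds; $\partial\Lambda$ is Hausdorff; some dual graph of $\Lambda$ embeds. There is no algorithm that, given a monoidal $2$-graph $\Lambda$ with $C^*(\Lambda)\cong\Oo_2$, halts if and only if $\Lambda$ has $\mathrm{P}$. In particular, $\mathrm{P}$ is undecidable.
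\end{cor}

We first encode $(G,w)$ in a finite partial structure, and then complete that structure to a monoidal $2$-graph.

\subsection{Patchworks}

\begin{dfn}
A \emph{patchwork} consists of a nonempty finite set $Q$, a finite set $M=M_0\sqcup M_1$, pairwise disjoint nonempty finite sets $U_m,V_m$ $(m\in M)$, and two bijections
\[
\bigsqcup_{m\in M_0}U_m\times V_m\longrightarrow Q\longleftarrow\bigsqcup_{m\in M_1}U_m\times V_m,
\]
both written $(u,v)\mapsto u\cdot v$. A \emph{realisation} in a group assigns a group element $\hat x$ to each element $x$ of $Q$, of $U_m$ and of $V_m$, in such a way that $\widehat{u\cdot v}=\hat u\hat v$. It is \emph{faithful} if it is injective on $Q$.
\end{dfn}

Thus a patchwork is a finite set cut into rectangles in two ways.

\begin{lem}\label{lem:encode}
From $G$ and $w$ as in Theorem~\ref{thm:embed} one can compute a patchwork that has a faithful realisation if and only if $w\ne1$ in $G$.
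\end{lem}

\begin{proof}
Introduce generators for the identity, for the inverses of the given generators, and for the prefixes of $w$ and of the relators. This gives a finite presentation
\[
G=\langle S\mid ss'=s''\text{ for }(s,s',s'')\in T\rangle
\]
in which $1,w\in S$ and $(1,s,s),(s,1,s)\in T$ for all $s\in S$.

We build a labelled directed graph. The labels $A_s$ $(s\in S)$ and $D$ have \emph{class $0$}, and the labels $B_s$ and $C_s$ $(s\in S)$ have \emph{class $1$}. For each $(s,s',s'')\in T$ take a component
\[
q_0\xrightarrow{B_{s'}}q_1\xrightarrow{A_s}q_3,\qquad q_0\xrightarrow{D}q_2\xrightarrow{C_{s''}}q_3
\]
with four new vertices. Add one more component
\[
o_0\xrightarrow{B_1}o_1\xrightarrow{A_w}o_3,\qquad o_0\xrightarrow{D}o_2\xrightarrow{C_1}o_4
\]
with five vertices. Let $Q$ be the vertex set. Each vertex meets at most one edge of each class.

For each label $m$ of class $j$, put $m$ in $M_j$, let $U_m=\{0_m,1_m\}$, and let $V_m$ be the set of edges labelled $m$. Let $0_m\cdot v$ and $1_m\cdot v$ be the initial and terminal vertices of the edge $v$. For a vertex that meets no edge of class $j$, add to $M_j$ a rectangle consisting of that vertex alone. This defines a patchwork.

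A realisation assigns to each label $m$ the element $\hat1_m\hat0_m^{-1}$, which we also call $m$, and it satisfies $\hat q'=m\hat q$ for each edge $q\xrightarrow{m}q'$. Conversely, any assignment of group elements to the labels and vertices that satisfies these equations comes from a realisation.

In any realisation, $A_sB_{s'}=C_{s''}D$ for $(s,s',s'')\in T$. In particular $A_sB_1=C_sD=A_1B_s$. Put $[s]=A_sA_1^{-1}$. For $(s,s',s'')\in T$ we have
\[
[s][s']A_1B_1=[s]A_1B_{s'}=A_sB_{s'}=C_{s''}D=[s'']A_1B_1 .
\]
So $s\mapsto[s]$ defines a homomorphism on $G$. Since $\hat o_3=[w]\hat o_4$, the realisation is not faithful if $w=1$.

Now suppose that $w\ne1$. In $G\times\ZZ^3$ put $A_s=(s,\varepsilon_1)$, $D=(1,\varepsilon_1)$ and $B_s=C_s=(s,\varepsilon_2)$. Assign distinct multiples of $(1,\varepsilon_3)$ to the initial vertices of the components. This determines a realisation. The $\ZZ^3$-coordinate separates all pairs of vertices except $o_3,o_4$, and the $G$-coordinate separates those.
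\end{proof}

\subsection{Completing a patchwork to a monoidal \texorpdfstring{$2$}{2}-graph}

Let $L$ and $R$ be nonempty finite sets and let $\omega$ be an involution of $R\times L$. Define a monoidal $2$-graph $\Lambda_\omega$ with blue edges $e(\ell,\rho)$ and red edges $f(\ell,\rho)$, for $(\ell,\rho)\in L\times R$, by
\begin{equation}\label{eq:omega}
e(\ell,\rho)\,f(\ell',\rho')=f(\ell,\rho'')\,e(\ell'',\rho')\quad\text{when }\omega(\rho,\ell')=(\rho'',\ell'').
\end{equation}
So each edge has a left half and a right half, and refactorisation applies $\omega$ to the two halves that touch.

\begin{lem}\label{lem:model}
Suppose that $H$ is a group and that $\alpha,\alpha':R\to H$ and $\beta:L\to H$ are functions. Suppose that $\varphi(\rho,\ell):=\alpha(\rho)\beta(\ell)$ is injective on $R\times L$, and that $\varphi(\omega(\rho,\ell))=\alpha'(\rho)\beta(\ell)$ for all $\rho,\ell$. Then $\partial\Lambda_\omega$ is Hausdorff.
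\end{lem}

\begin{proof}
In $H\times H$ put $\tilde\rho=(\alpha(\rho),\alpha'(\rho))$ and $\tilde\ell=(\beta(\ell),\beta(\ell))$. The map $\Phi(\rho,\ell):=\tilde\rho\tilde\ell$ equals $(\varphi,\varphi\circ\omega)$, so it is injective. Hence so is $\rho\mapsto\tilde\rho$. Form the group
\[
\big((H\times H)*\langle t\rangle\big)\rtimes\langle z\rangle,
\]
where $t$ has infinite order, and $z$ has order $2$, commutes with $t$ and interchanges the two copies of $H$. Since $\omega^2=\operatorname{id}$, we have $z\Phi(\rho,\ell)z=\Phi(\omega(\rho,\ell))$. Put
\[
c(e(\ell,\rho))=\tilde\ell\,t\,\tilde\rho,\qquad c(f(\ell,\rho))=\tilde\ell\,tz\,\tilde\rho .
\]
In the notation of \eqref{eq:omega}, we have $\tilde\ell\,t\,\Phi(\rho,\ell')\,tz\,\tilde\rho'=\tilde\ell\,tz\,\Phi(\rho'',\ell'')\,t\,\tilde\rho'$. So $c$ extends to a functor on $\Lambda_\omega$. By Proposition~\ref{prop:hausdorff} it suffices to show that $(c,d)$ induces a proper cocycle.

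Write a path $\lambda$ as a word of $n\ge1$ edges, with halves $(\ell_j,\rho_j)$. Let $n_j$ be the number of red edges that come after the $j$th edge. Moving each $z$ to the left gives
\begin{equation}\label{eq:normal}
c(\lambda)=z^{d(\lambda)_2}\,W(\lambda),\qquad W(\lambda)=h_0\,t\,h_1\,t\cdots t\,h_n,
\end{equation}
where $h_0\in H\times H$, $h_n=\tilde\rho_n$, and $h_j=\Phi(\omega^{n_j}(\rho_j,\ell_{j+1}))$ for $0<j<n$. This is the normal form of $W(\lambda)$ in the free product. For $0<j<n$, the syllables $h_j,\dots,h_n$ and the colours of the last $n-j$ edges determine those edges.

Fix a group element $g$ and $q\in\ZZ^2$. Let $h$ be the number of letters $t^{\pm1}$ in the normal form of $g$. Choose $m,n\ge(h+1)\one$ with $m-n=q$. We claim that the fibre over $(g,q)$ lies in $K_{m,n}$. An arrow in this fibre can be written $(\mu\mu'x,q,\nu\nu'x)$ with $d(\mu)=m$ and $d(\nu)=n$. Then $d(\mu')=d(\nu')$, and we must show that $\mu'=\nu'$.

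Write $\mu'$ and $\nu'$ with the same sequence of colours, of length $l\ge1$ say. From $c(\mu\mu')=g\,c(\nu\nu')$ we obtain $W(\mu\mu')=g'W(\nu\nu')$, where $g'$ lies in the free product and has $h$ letters $t^{\pm1}$. Left multiplication by $g'$ cancels at most the first $h$ letters $t$ of $W(\nu\nu')$, and leaves the syllables $h_j$ with $j>h$ unchanged. Since $\nu$ has more than $h$ edges, the last $l+1$ syllables of $W(\mu\mu')$ and $W(\nu\nu')$ agree. Both $\mu$ and $\nu$ have at least one edge, so these syllables determine $\mu'$ and $\nu'$. Hence $\mu'=\nu'$.
\end{proof}

Now fix a patchwork. Put $N=|M|$ and identify $M$ with $\ZZ/N$. For $m\in M_j$, write $\epsilon(m)=j\in\ZZ/2$. Let $(\delta_m)$ be the standard basis of $(\ZZ/2)^M$, and define
\[
Y=\{y\in(\ZZ/2)^M:y(0)=0\},\qquad R=\bigsqcup_{m\in M}U_m,\qquad L=\bigsqcup_{n\in M}V_n\times Y.
\]
If $u\in U_m$ and $v\in V_m$, then $u\cdot v$ has exactly one other expression $u'\cdot v'$, and it comes from a rectangle $m'$ with $\epsilon(m')=\epsilon(m)+1$. For $u\in U_m$, $v\in V_n$ and $y\in Y$, put
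\begin{equation}\label{eq:gate}
\omega(u,(v,y))=\begin{cases}(u',(v',y))&\text{if }m=n,\\ (u,(v,y+\delta_{n-m}))&\text{if }m\ne n.\end{cases}
\end{equation}
This is an involution of $R\times L$. The second line supplies the rules that the patchwork leaves unspecified. It flips a bit that depends on the mismatch, and it is this that prevents a collapse.

\begin{prop}\label{prop:complete}
For $\omega$ as in \eqref{eq:gate}, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Lambda_\omega$ embeds;
\item the patchwork has a faithful realisation; and
\item $\partial\Lambda_\omega$ is Hausdorff.
\end{enumerate}
\end{prop}

\begin{proof}
Proposition~\ref{prop:hausdorff} shows that (iii) implies (i).

For (i)$\,\Rightarrow\,$(ii), fix $\ell_*\in L$ and $\rho_*\in R$. For $u\in U_m$ and $v\in V_m$ put
\begin{align*}
\hat u&=i(e(\ell_*,u)),&\hat v&=i(f((v,0),\rho_*))&&\text{if }m\in M_0,\\
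\hat u&=i(f(\ell_*,u)),&\hat v&=i(e((v,0),\rho_*))&&\text{if }m\in M_1.
\end{align*}
By \eqref{eq:omega} and the first line of \eqref{eq:gate}, this defines a realisation in $\pi_1(\Lambda_\omega)$. Distinct elements of $Q$ are assigned the images of distinct paths. So the realisation is faithful if $\Lambda_\omega$ embeds.

For (ii)$\,\Rightarrow\,$(iii), take a faithful realisation in a group $G'$. Let $\FF$ be the free group on $\{x_m:m\in M\}$, and let
\[
H=(G'*\FF)\times\big((\ZZ/2)^M\rtimes\langle\tau\rangle\big),
\]
where $\tau$ has order $N$ and $\tau\delta_m\tau^{-1}=\delta_{m+1}$. For $u\in U_m$ and $v\in V_n$ put
\[
\alpha(u)=(\hat ux_m,\ \delta_0^{\epsilon(m)}\tau^m),\qquad
\alpha'(u)=(\hat ux_m,\ \delta_0^{\epsilon(m)+1}\tau^m),\qquad
\beta(v,y)=(x_n^{-1}\hat v,\ \tau^{-n}y).
\]
Writing $(\ZZ/2)^M$ additively again, we have
\[
\varphi(u,(v,y)):=\alpha(u)\beta(v,y)=\big(\hat ux_mx_n^{-1}\hat v,\ \tau^{m-n}(y+\epsilon(m)\delta_{n-m})\big).
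\]
The product $\alpha'(u)\beta(v,y)$ is given by the same formula with $\epsilon(m)+1$ in place of $\epsilon(m)$. This is exactly $\varphi(\omega(u,(v,y)))$. For $m\ne n$, that is clear from \eqref{eq:gate}. For $m=n$, it holds because $\hat u'\hat v'=\hat u\hat v$ and $\epsilon(m')=\epsilon(m)+1$.

It remains to check that $\varphi$ is injective. Its first coordinate lies in $G'$ if and only if $m=n$. If $m\ne n$, the first coordinate determines $m$, $n$, $\hat u$ and $\hat v$. By faithfulness it then determines $u$ and $v$, and the second coordinate determines $y$. If $m=n$, the first coordinate determines $u\cdot v\in Q$. The second is $y+\epsilon(m)\delta_0$, which determines both $y$ and $\epsilon(m)$ because $y(0)=0$. Together $u\cdot v$ and $\epsilon(m)$ determine $(u,v)$. Now apply Lemma~\ref{lem:model}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Apply \eqref{eq:gate} to the patchwork of Lemma~\ref{lem:encode}, and put $\Lambda=\Lambda_\omega^\sharp$. Proposition~\ref{prop:complete} and Lemma~\ref{lem:O2} give everything except the statement about subgroups.

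For that, suppose that $w\ne1$. The realisation in $\pi_1(\Lambda_\omega)$ from the proof of Proposition~\ref{prop:complete} yields a homomorphism $s\mapsto[s]$ from $G$ to $\pi_1(\Lambda_\omega)$, as in Lemma~\ref{lem:encode}. Let $c$ be the functor of Lemma~\ref{lem:model} built from the faithful realisation in $G'=G\times\ZZ^3$. For the label $m=A_s$, the homomorphism induced by $c$ carries
\[
i(e(\ell_*,1_m))\,i(e(\ell_*,0_m))^{-1}
\]
to the conjugate by $\tilde\ell_*t$ of the diagonal copy of $(s,\varepsilon_1)\in G'$ in $H\times H$. So it carries $[s]$ to the same conjugate of the diagonal copy of $s$. Hence $G\to\pi_1(\Lambda_\omega)$ is injective, and $\pi_1(\Lambda_\omega)$ is a retract of $\pi_1(\Lambda)$.
\end{proof}

\subsection{Failures that persist in dual graphs}

Passing to a dual graph can remove relations from the fundamental groupoid. The next construction prevents this. Given a monoidal $2$-graph $\Lambda$, let $\Lambda^\circ$ be the monoidal $2$-graph obtained by adding a blue edge $a$ and a red edge $b$, with the rules
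\[
ab=ba,\qquad af=fa,\qquad eb=be
\]
for all blue edges $e$ and red edges $f$ of $\Lambda$.

\begin{lem}\label{lem:dilute}
\begin{enumerate}[(i)]
\item $\Lambda^\circ$ embeds if and only if $\Lambda$ does.
\item For each $n$ there is an injective functor $J_n:\Lambda^\circ\to(\Lambda^\circ)^{[n]}$. So if $\Lambda$ does not embed, then no dual graph of $\Lambda^\circ$ embeds.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The monoid $\Lambda^\circ$ contains $\Lambda$, and deleting the letters $a$ and $b$ is a functor $\Lambda^\circ\to\Lambda$. There is also a functor $\Lambda^\circ\to B_2\times B_2$ that records the positions of $a$ among the blue edges and of $b$ among the red ones. Writing each path as a blue word followed by a red word, we see that these two functors together embed $\Lambda^\circ$ in $\Lambda\times B_2\times B_2$.

(ii) Put $j(a)=a$, $j(b)=b$, $j(e)=a^nea^n$ and $j(f)=b^nfb^n$. If $ef=f'e'$ in $\Lambda$, then
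\[
j(e)j(f)=(ab)^n\,ef\,(ab)^n=j(f')j(e').
\]
The new rules are also respected, so $j$ extends to an endomorphism of $\Lambda^\circ$. It is injective on blue words and on red words, and hence is injective. For each edge $\lambda$, the path $j(\lambda)(ab)^n$ has $(ab)^n$ as an initial segment. By induction the same holds for all $\lambda\in\Lambda^\circ$. So $J_n(\lambda):=j(\lambda)(ab)^n$ is a cycle of $(\Lambda^\circ)^{[n]}$ at the vertex $(ab)^n$, and $J_n$ is an injective functor.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:undec}]
By the Novikov--Boone theorem \cite[Chapter~12]{Rot}, there is a finitely presented group in which the words $w\ne1$ are not computably enumerable. For the first two properties, apply Theorem~\ref{thm:embed}. For the third, use $(\Lambda_\omega^\circ)^\sharp$. By Lemmas \ref{lem:O2} and~\ref{lem:dilute}, it has a dual graph that embeds if and only if $w\ne1$.
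\end{proof}

\section{\texorpdfstring{$C^*$}{C*}-algebraic results}

For finite strongly connected graphs, the hypotheses of embeddability and of a Hausdorff boundary are necessary as well as sufficient for the conclusions that they were introduced to obtain. Equivalence of groupoids is meant in the sense of \cite{MRW}.

\begin{thm}\label{thm:structure}
Let $\Lambda$ be a finite, source-free, strongly connected $k$-graph with universal cover $\Sigma$.
\begin{enumerate}[(i)]
\item $C^*(\Sigma)$ is type~I if and only if $\Lambda$ embeds.
\item $C^*(\Sigma)$ is Morita equivalent to a commutative $C^*$-algebra if and only if $\partial\Lambda$ is Hausdorff.
\item The following are equivalent:
\begin{enumerate}[(a)]
\item $\Gg_\Lambda$ is equivalent to the transformation groupoid of an action of a discrete group on a locally compact Hausdorff space;
\item $\Gg_\Lambda$ has a proper group-valued cocycle; and
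\item $\partial\Lambda^{[n]}$ is Hausdorff for some $n$.
\end{enumerate}
For any $n$ as in \textup{(c)}, the graph $\Lambda^{[n]}$ embeds, and $C^*(\Lambda)$ is Morita equivalent to $C_0(\partial\Lambda^{[n]})\rtimes\pi_1(\Lambda^{[n]})$.
\end{enumerate}
\end{thm}

\begin{proof}
The groupoid $\Gg_\Sigma$ is principal and amenable. By \cite{Cl}, $C^*(\Sigma)$ is type~I if and only if $\partial\Lambda$ is $T_0$, and then its spectrum is $\partial\Lambda$. So (i) follows from Lemma~\ref{lem:T0} and \cite[Theorem~4.1(ii)]{BKPS}, and the ``only if'' part of (ii) follows too.

Suppose that $\partial\Lambda$ is Hausdorff. Then $\kappa$ is proper, so the free action \eqref{eq:action} is proper. Hence $\Gg_\Sigma$ is equivalent to the space $\partial\Lambda$, which completes the proof of~(ii). The group $\pi_1(\Lambda)=v\Pi(\Lambda)v$ acts freely and properly on the left of $\Sigma^\infty$, with quotient $\Lambda^\infty$, and this action commutes with \eqref{eq:action}. So $\Sigma^\infty$ is an equivalence between $\pi_1(\Lambda)\ltimes\partial\Lambda$ and $\Gg_\Lambda$. Applying this to $\Lambda^{[n]}$ gives (c)$\,\Rightarrow\,$(a). With Proposition~\ref{prop:hausdorff} and \cite[Theorem~2.8]{MRW}, it also gives the final statement.

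Corollary~\ref{cor:dual} gives (b)$\,\Rightarrow\,$(c). For (a)$\,\Rightarrow\,$(b), let $Z$ be an equivalence between $G\ltimes X$ and $\Gg_\Lambda$. Then $G$ acts freely and properly on $Z$ with quotient $\Lambda^\infty$. So $Z\to\Lambda^\infty$ is a covering map. Its base is compact and totally disconnected, so it has a continuous section $\zeta$. The formula
\[
\zeta(r(\gamma))\cdot\gamma=c(\gamma)\cdot\zeta(s(\gamma))
\]
defines a cocycle $c:\Gg_\Lambda\to G$. Put $C=\zeta(\Lambda^\infty)$. Then $c^{-1}(g)\subseteq\{\gamma:C\gamma\cap gC\ne\emptyset\}$, and this set is compact because $\Gg_\Lambda$ acts properly on $Z$.
\end{proof}

Embeddability does not imply the conditions in (iii).

\begin{example}\label{ex:six}
Let $\Lambda_0$ be the monoidal $2$-graph with edges $e_\pm,f_\pm$ and rules $e_sf_{s'}=f_se_{s'}$ for $s,s'\in\{+,-\}$. It embeds in $B_2\times\NN^2$ by recording the signs and the degree. So the $2$-graph $\Lambda=\Lambda_0^\circ$, which has three edges of each colour, embeds by Lemma~\ref{lem:dilute}. Its factorisation rule is the collision rule of the hard-core lattice gas of \cite{MKP}. We claim that $\Gg_\Lambda$ is not equivalent to any transformation groupoid.

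Since $e_\pm f_+=f_\pm e_+$, we have
\[
g:=i(e_+)i(e_-)^{-1}=i(f_+)i(f_-)^{-1}
\]
in $\pi_1(\Lambda)$. As $a$ commutes with $f_\pm$, it follows that $i(a^me_+)\,i(a^me_-)^{-1}=g$ for every $m$. Fix $n$, let $j$ and $J_n$ be as in Lemma~\ref{lem:dilute}, and let $x=(ab)(ab)\cdots$. Put
\[
\gamma_m=\big(j(a^me_+)x,\ 0,\ j(a^me_-)x\big).
\]
The cocycle $\kappa$ of $\Lambda^{[n]}$ carries every $\gamma_m$ to the image of $g$ under the homomorphism induced by $J_n$. But $\gamma_m\notin K_{l\one,l\one}$ for $m\ge l$. So this cocycle is not proper, and $\partial\Lambda^{[n]}$ is not Hausdorff. As $n$ was arbitrary, Theorem~\ref{thm:structure}(iii) proves the claim.
\end{example}

We can now answer the questions of \cite[Remark~4.18]{BKPS}. In the next result $\Gamma$ denotes a row-finite source-free $k$-graph, $\Gamma^{\NN\one}$ is the $1$-graph of paths with degree in $\NN\one$, and $\Gamma^{[1]}$ is the dual graph.

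\begin{cor}\label{cor:questions}
\begin{enumerate}[(i)]
\item There is a simply connected $2$-graph $\Gamma$ that embeds and for which $\Gamma^\infty/\Gg_\Gamma$ is not Hausdorff.
\item If $\Gamma$ and $\Gamma^{\NN\one}$ are both simply connected, then $\Gamma$ embeds.
\item If $\Gamma$ is simply connected, $\Gamma^{[1]}$ need not be.
\item The graph $\Gamma^{[1]}$ need not embed.
\end{enumerate}
In particular, neither of the assertions in \cite[Remark~4.17]{BKPS} holds in general.
\end{cor}

\begin{proof}
(i) Take the universal cover of the graph in Example~\ref{ex:six}. It embeds by \cite[Proposition~3.13]{BKPS}.

(ii) Suppose that $i(\mu)=i(\nu)$. Then $\mu$ and $\nu$ have the same range, source and degree. Choose $\xi\in s(\mu)\Gamma$ with $d(\mu\xi)\in\NN\one$. The paths $\mu\xi$ and $\nu\xi$ have the same endpoints in the forest $\Gamma^{\NN\one}$. So they are equal, and $\mu=\nu$.

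(iii) Let $T$ be the universal cover of $B_2$ and put $\Gamma=T\times T$. Two edges entering a vertex of $T$ and two edges leaving it give an undirected $4$-cycle in $T^{[1]}$. So $\Gamma^{[1]}=T^{[1]}\times T^{[1]}$ is not simply connected.

(iv) Apply Lemma~\ref{lem:dilute}(ii) to any monoidal $2$-graph that does not embed.
\end{proof}

\begin{rmk}\label{rmk:diagonal}
Suppose that $\Lambda$ is aperiodic. Then the conditions of Theorem~\ref{thm:structure}(iii) hold if and only if there are an action of a group $G$ on a space $X$ and an isomorphism
\[
C^*(\Lambda)\otimes\Kk\cong(C_0(X)\rtimes_rG)\otimes\Kk
\]
carrying $C(\Lambda^\infty)\otimes c_0$ onto $C_0(X)\otimes c_0$. One implication follows from \cite[Theorem~3.2]{CRS}, and the other from Renault's reconstruction theorem \cite{Ren}.
\end{rmk}

\begin{rmk}
Buss and Kranz show that if $\Lambda$ embeds, then $\Gg_\Lambda$ is the groupoid of a partial action. The statement of \cite[Proposition~4.5]{BK} also asserts that this partial action has closed graphs. That would give a proper cocycle, so Example~\ref{ex:six} shows that this last assertion needs an additional hypothesis.
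\end{rmk}

\section{Reversible Turing machines}

In this section we show that the conditions of Theorem~\ref{thm:structure}(iii) are undecidable. The graphs $\Lambda_\omega$ are of no use here: they are periodic, so they satisfy these conditions whether or not they embed (see Lemma~\ref{lem:periodic}). We need an obstruction that operates at every scale.

\begin{thm}\label{thm:machine}
There is no algorithm that, given a monoidal $2$-graph $\Lambda$ with $C^*(\Lambda)\cong\Oo_2$, decides whether $\Gg_\Lambda$ is equivalent to the transformation groupoid of an action of a discrete group.
\end{thm}

The idea is to let the head of a Turing machine collect a bit from a fixed cell and carry it away. If the head can travel arbitrarily far, then the bit gives arrows that behave like the $\gamma_m$ of Example~\ref{ex:six}.

\subsection{Machine basics}

A \emph{machine} consists of a finite set $S$ of states, a finite alphabet $A$ with $|A|\ge2$, a function $\delta:S\to\{\pm1\}$ and a permutation $\tau$ of $S\times A$. A \emph{configuration} is a triple $(i,s,\xi)\in\ZZ\times S\times A^\ZZ$, and we call $i$ its \emph{position}. One \emph{step} $T$ replaces $(s,\xi_i)$ by $(s',a')=\tau(s,\xi_i)$, and then replaces $i$ by $i+\delta(s')$. The machine is \emph{bounded} if there is a constant $D$ such that the positions of $c$ and $T^nc$ differ by at most $D$ for all configurations $c$ and all $n$.

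\begin{thm}[Kari--Ollinger \cite{KO}]\label{thm:KO}
No algorithm decides whether a machine is bounded.
\end{thm}

Kari and Ollinger prove that it is undecidable whether a complete reversible Turing machine is periodic, and that a periodic machine has a period common to all configurations. This is equivalent to the form above. A bounded reversible machine is periodic. Conversely, given a common period, altering the tape far from the head shows that the head returns to its starting cell, so the machine is bounded. A step that leaves the head in place can be replaced by a step to the right followed by a step to the left, using one new state.

We make machines symmetric under time reversal. Adjoin a new state $\bar s$ for each state $s$, and put $\bar{\bar s}=s$ and $\delta(\bar s)=-\delta(s)$. Whenever $\tau(s,a)=(s',a')$ in the original machine, define $\tau(\bar s',a')=(\bar s,a)$. Then $T=\beta\alpha$, where $\alpha$ and $\beta$ are the following involutions. If $\tau(s,\xi_i)=(s',a')$, then $\alpha$ replaces $(s,\xi_i)$ by $(\bar s',a')$ and leaves the position unchanged. The involution $\beta$ is given by
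\[
\beta(i,s,\xi)=(i+\delta(\bar s),\bar s,\xi).
\]
We have $\alpha T\alpha=T^{-1}$, and $\alpha$ interchanges old and new states. So the enlarged machine is bounded if and only if the original one is. From now on we fix a machine that has been enlarged in this way.

\subsection{The \texorpdfstring{$2$}{2}-graph associated to a machine}

A \emph{head} is a pair $(s,\epsilon)\in S\times\{0,1\}$; we call $\epsilon$ the \emph{carried bit}. A \emph{mark} is a head or one of the symbols $\rt$, $\lt$. A \emph{letter} is a triple $(a,\eta,\mu)$ consisting of a symbol $a\in A$, a \emph{stored bit} $\eta\in\{0,1\}$ and a mark $\mu$. There is one blue edge for each letter whose mark is $\rt$, $\lt$ or a head with $\delta(s)=1$. There is one red edge for each letter whose mark is $\rt$, $\lt$ or a head with $\delta(s)=-1$. A pair of letters is \emph{open} if its marks are $(\text{head},\lt)$ or $(\rt,\text{head})$. Define $ef=f'e'$ as follows.
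\begin{enumerate}[(R1)]
\item Suppose that $(e,f)$ is open, with head $(s,\epsilon)$. Let $a$ be the symbol in $f$, and write $\tau(s,a)=(s',a')$. Obtain $(f',e')$ from $(e,f)$ by replacing $a$ with $a'$, and replacing the marks with $(\rt,(s',\epsilon))$ if $\delta(s')=1$ and with $((s',\epsilon),\lt)$ if $\delta(s')=-1$.
\item Otherwise put $(f',e')=(e^\dagger,f^\dagger)$. Here $\dagger$ fixes letters without a head, and $(a,\eta,(s,\epsilon))^\dagger=(a,\epsilon,(\bar s,\eta))$.
\end{enumerate}
Rule (R1) is a bijection from open blue--red pairs to open red--blue pairs, and (R2) is a bijection on the remaining pairs. So we obtain a monoidal $2$-graph $\Lambda_T$. It has equally many edges of each colour.

Let $X$ be a two-sided infinite path in $\Lambda_T$, that is, a consistent labelling of the edges of the lattice $\ZZ^2$. Say that $p\in\ZZ^2$ has \emph{position} $p_1+p_2$ and \emph{time} $p_2-p_1$. \emph{Row $t$} is the staircase through the points of times $t$ and $t-1$. Its \emph{cell $i$} is the edge between positions $i$ and $i+1$, which is blue if and only if $i\equiv t\pmod 2$. \emph{Junction $i$} lies between cells $i-1$ and $i$. Row $t+1$ is obtained from row $t$ by applying the rules at every junction $i\equiv t+1\pmod2$. Any one row can be prescribed freely, and it determines $X$. We write $X_p\in\Lambda_T^\infty$ for the one-sided path starting at $p$. If $p$ lies on row $t$, then $X_p(0,n\one)$ consists of the $2n$ cells of that row that follow $p$.

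A junction is a \emph{wall} if the mark on its left is not $\rt$ and the mark on its right is not $\lt$. The walls divide a row into \emph{zones}. The marks in a zone consist of a string of $\rt$s, then at most one head, and then a string of $\lt$s. The rules preserve this pattern, so the walls are the same in every row. Different zones evolve independently and reversibly, and a zone with no head keeps its letters for ever.

A head in the blue cell $i-1$ or the red cell $i$ is about to be processed at junction $i$. We associate to it the configuration with position $i$, with the state of the head, and with the symbols of its zone as tape, extended arbitrarily. Comparing the definitions shows the following.
\begin{equation}\label{eq:sim}
\parbox{0.85\textwidth}{If junction $i$ is not a wall, this configuration evolves by $T$ and no bit changes. If it is a wall, the configuration evolves by $\beta$, and the carried bit is exchanged with the bit stored in the head's cell.}
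\end{equation}

\subsection{Bounded machines}

\begin{lem}\label{lem:periodic}
Let $\Lambda$ be a monoidal $2$-graph such that $\sigma^{(p,0)}=\sigma^{(0,p)}$ for some $p\ge1$. Then $\Gg_\Lambda$ has a proper group-valued cocycle.
\end{lem}

\begin{proof}
The arrows with degree in $\ZZ\one$ form the path groupoid of the monoidal $1$-graph $\Lambda^{\NN\one}$. The arrows $(x,(p,-p),x)$ are central. So the subgroupoid $\Hh$ of arrows with degree in $I:=\ZZ\one+\ZZ(p,-p)$ is isomorphic to $\Gg_{\Lambda^{\NN\one}}\times\ZZ$. By Example~\ref{ex:free}, it has a proper cocycle $b$ with values in a group $G$.

We induce $b$ up to $\Gg_\Lambda$. Choose a representative $n_a\in\NN^2$ of each element $a$ of the finite group $\ZZ^2/I$. For $\gamma=(x,q,y)$ put
\[
\gamma_a=(x,n_a,\sigma^{n_a}x)^{-1}\,\gamma\,(y,n_{a-q},\sigma^{n_{a-q}}y)\in\Hh .
\]
Then $(\gamma\gamma')_a=\gamma_a\gamma'_{a-q}$. So $c(\gamma):=((b(\gamma_a))_a,\,q+I)$ is a cocycle with values in the wreath product $G\wr(\ZZ^2/I)$. The value $c(\gamma)$ determines $q+I$ and confines $\gamma_0$ to a compact set. It therefore confines $\gamma$ to a product of three compact sets.
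\end{proof}

\begin{prop}\label{prop:bounded}
If the machine is bounded, then $\Gg_{\Lambda_T}$ has a proper group-valued cocycle.
\end{prop}

\begin{proof}
By \eqref{eq:sim}, the configuration associated to a head stays in one orbit of the group generated by $\alpha$ and $\beta$. Such an orbit has the form $\{T^nc,\ \alpha T^nc:n\in\ZZ\}$, so its positions lie within $D$ of that of $c$. Hence each zone changes only in a set of at most $2D+2$ cells. So the number of different contents that a zone has at even times is bounded by a constant depending only on the machine. The evolution is reversible, so there is $p\ge1$ such that rows $t$ and $t+2p$ agree in every two-sided path. Every one-sided path extends to a two-sided one. Hence $\sigma^{(p,0)}=\sigma^{(0,p)}$, and Lemma~\ref{lem:periodic} applies.
\end{proof}

\subsection{Unbounded machines}

\begin{prop}\label{prop:unbounded}
If the machine is not bounded, then $\Gg_{\Lambda_T}$ has no proper group-valued cocycle.
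\end{prop}

\begin{proof}
Let $c$ be a group-valued cocycle, and let $N$ be as in Lemma~\ref{lem:window}. Put $n=N+2$ and $K=K_{n\one,n\one}$. The set $c(K)$ is finite. We show that its preimage is not compact.

Fix an odd integer $D\ge2N+3$. The machine is unbounded and symmetric under time reversal, and it moves by one cell at each step. So there are configurations $c_j=T^jc_0$, for $0\le j\le h$, such that $c_0$ has position $D$, $c_h$ has position $0$, and all the others have positive position.

We define four two-sided paths by prescribing row $0$. In $X$, the negative cells all contain one fixed letter with mark $\lt$. The nonnegative cells form a single zone whose head has associated configuration $c_0$, and all their bits are $0$. Let $Y$ agree with $X$ except that the bit stored in cell $0$ is $1$. Obtain $X'$ and $Y'$ from $X$ and $Y$ by replacing the head with $\rt$.

In all four paths, junction $0$ is a wall and the negative cells never change. The paths $X'$ and $Y'$ have no head, so they differ in every row exactly in cell $0$. In $X$ and $Y$, by \eqref{eq:sim}, the head reaches junction $0$ after $h$ steps. In the next step it collects the bit stored in cell $0$, and its configuration becomes $\beta c_h=\alpha c_{h-1}$. Since $T\alpha c_j=\alpha c_{j-1}$, it then retraces its route without meeting a wall, and reaches $\alpha c_0$ in row $2h$. So in row $2h$, the paths $X$ and $Y$ differ exactly in the bit carried by the head, which is in cell $D-1$ or cell $D$.

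Let $p_0=-(N+1)\one$ and $p_1=p_0+(-h,h)$. These points have position $-2N-2$ and lie on rows $0$ and $2h$. For $l=0,1$ define arrows
\[
\gamma_l=(X_{p_l},0,Y_{p_l}),\qquad\gamma'_l=(X'_{p_l},0,Y'_{p_l}).
\]
Then $\gamma_0,\gamma'_0,\gamma'_1\in K$. By Lemma~\ref{lem:window}, the values $c(\gamma_0)$ and $c(\gamma_0')$ depend only on the $4N+4$ cells of row $0$ that follow $p_0$. The last of these is cell $2N+1$, which lies to the left of the head. So $c(\gamma_0)=c(\gamma'_0)$.

For $V\in\{X,Y,X',Y'\}$, put $\zeta_V=(V_{p_1},(h,-h),V_{p_0})$. This is a product of $h$ arrows of the form
\[
(V_{p'},\varepsilon_1,V_{p+\varepsilon_2})\,(V_p,\varepsilon_2,V_{p+\varepsilon_2})^{-1},
\]
where $p$ and $p'=p+(-1,1)$ have position $-2N-2$. By Lemma~\ref{lem:window}, the value of $c$ on such an arrow depends only on negative cells. Hence $g:=c(\zeta_V)$ is the same for all four paths. Since $\gamma_1=\zeta_X\gamma_0\zeta_Y^{-1}$ and $\gamma'_1=\zeta_{X'}\gamma'_0\zeta_{Y'}^{-1}$, we obtain
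\[
c(\gamma_1)=g\,c(\gamma_0)\,g^{-1}=g\,c(\gamma'_0)\,g^{-1}=c(\gamma'_1)\in c(K).
\]
On the other hand, $\gamma_1\notin K_{m\one,m\one}$ whenever $2m<D$. As $D$ was arbitrarily large, $c^{-1}(c(K))$ is not compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:machine}]
The $2$-graph $\Lambda_T^\sharp$ can be computed from the machine, and its $C^*$-algebra is $\Oo_2$. By Propositions \ref{prop:bounded} and~\ref{prop:unbounded} and Lemma~\ref{lem:O2}, its path groupoid has a proper group-valued cocycle if and only if the machine is bounded. Now apply Theorems \ref{thm:structure}(iii) and~\ref{thm:KO}.
\end{proof}

\begin{rmk}
Corollary~\ref{cor:undec} and Theorem~\ref{thm:machine} hold in every rank $k\ge2$. Replace $\Lambda$ by $\Lambda\times B_2^{k-2}$ and argue as in Lemma~\ref{lem:O2}. Rank $1$ is different: all $1$-graphs embed and have Hausdorff boundary \cite{KP1}.
\end{rmk}

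\begin{rmk}
Two questions remain open.
\begin{enumerate}[(i)]
\item In Theorem~\ref{thm:embed}, the boundary fails to be Hausdorff because the graph fails to embed. Is Hausdorffness of the boundary still undecidable for monoidal $2$-graphs that are known to embed?
\item Is there an algorithm that halts exactly on the monoidal $2$-graphs satisfying the conditions of Theorem~\ref{thm:structure}(iii)?
\end{enumerate}
\end{rmk}

\end{document}
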